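\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{thm}{Theorem}

\newcommand\Setx[1]{\left\{{#1}\right\}}
\newcommand\size[1]{\left|{#1}\right|}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\gr}[1]{\mathit{Gr}(#1)}
\newcommand{\hyp}[2]{{#1}\langle{#2}\rangle}
\newenvironment{claimproof}{}{\hspace*{\fill}$\triangle$\par\vspace{2mm}}

\title{\textbf{Hamilton cycles in 5-connected line graphs\\
    with vertices of degree 5}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
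\maketitle

\begin{abstract}
  Kaiser and Vr\'ana proved Thomassen's conjecture on hamiltonian line
  graphs for 5-connected graphs with no vertex of degree 5. We show
  that any number of vertices of degree 5 may be present, as long as
  every path between two of them contains a vertex of degree at least
  7. The result holds for claw-free graphs and yields
  1-Hamilton-connectedness. We also prove that every 5-edge-connected
  set of vertices in a graph lies on a closed trail. It follows that
  10-connected line graphs of hypergraphs of rank 3 are
  Hamilton-connected; the previous bound for hamiltonicity was 52.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Once a claw-free graph is 4-connected, does it need any further
assumption on its degrees to be hamiltonian? (A graph is
\emph{claw-free} if it has no induced $K_{1,3}$.) The expected answer
is negative, according to Matthews and Sumner~\cite{MS} and, for the
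subclass of line graphs, to Thomassen~\cite{Tho}:

\begin{conjecture}\label{conj:main}
  All 4-connected claw-free graphs, and in particular all 4-connected
  line graphs, are hamiltonian.
\end{conjecture}

Ryj\'a\v{c}ek~\cite{Ryj} proved that the two versions are equivalent,
and many other equivalent statements are surveyed in~\cite{BRV}.
Zhan~\cite{Zha} and Jackson (unpublished) settled the case of
7-connected line graphs. The strongest general result is due to Kaiser
and Vr\'ana~\cite{KV}:

\begin{theorem}[Kaiser and Vr\'ana]\label{t:kv}
  If a claw-free graph is 5-connected and has no vertex of degree 5,
  then it is Hamilton-connected.
\end{theorem}

Here, a graph is \emph{Hamilton-connected} if any two of its vertices
are the ends of a Hamilton path. It is \emph{1-Hamilton-connected} if
the deletion of any one vertex leaves a Hamilton-connected graph; for
the graphs we consider, this is a stronger property. Kaiser,
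Ryj\'a\v{c}ek and Vr\'ana~\cite{KRV} later showed that the graphs in
Theorem~\ref{t:kv} are 1-Hamilton-connected. Vertices of small degree
can be admitted at the price of high essential
connectivity~\cite{KV9}, but as far as we know, the degree assumption
has not been relaxed for 5-connected graphs in general. Our main result
relaxes it:

\begin{theorem}\label{t:main}
  Let $\Gamma$ be a 5-connected claw-free graph in which every path
  between two distinct vertices of degree 5 contains a vertex of degree
  at least 7. Then $\Gamma$ is 1-Hamilton-connected.
\end{theorem}

In particular, the bound on the minimum degree can be replaced by the
corresponding bound on degree sums:

\begin{corollary}\label{cor:sum}
  A 5-connected claw-free graph is 1-Hamilton-connected whenever the
  degrees of any two adjacent vertices add up to at least 12.
\end{corollary}

Such graphs may have a positive proportion of vertices of degree 5. For
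a simple example, take a simple 5-edge-connected graph, add many
disjoint new edges $vy$, join each $v$ to three and each $y$ to two of
the old vertices, and pass to the line graph. We do not prove that
\emph{all} 5-connected line graphs are hamiltonian; the remaining
obstacle is described in Section~\ref{sec:conclusion}.

Our second result extends the statement on closed trails behind
Theorem~\ref{t:kv}. In~\cite{KV}, the vertices that the trail may avoid
are pairwise nonadjacent and have degree at most 3. We show that for a
5-edge-connected set of prescribed vertices, nothing has to be assumed
about the rest of the graph:

\begin{theorem}\label{t:trail}
  Let $S$ be a set of vertices of a graph $G$, any two of which are
  joined by 5 edge-disjoint paths. Then $G$ has a closed trail visiting
  all of $S$.
\end{theorem}

This was known with 18 in place of 5, as derived in~\cite{KV3} from a
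theorem of DeVos, McDonald and Pivotto~\cite{DMP}. The Petersen graph
shows that 3 does not suffice, so the optimal constant is 4 or 5.

Theorem~\ref{t:trail} applies to line graphs of hypergraphs of rank 3,
which need not be claw-free. By a result of Li et al.~\cite{LORV},
Conjecture~\ref{conj:main} is equivalent to the Hamilton-connectedness
of all 4-connected graphs in this class. Confirming the rank 3 case of
a conjecture of Gu, Lai and Song~\cite{GLS}, Kaiser and
Vr\'ana~\cite{KV3} proved that connectivity 52 forces a Hamilton cycle,
and noted that 54 gives Hamilton-connectedness. (See~\cite{OZ} for a
recent account.) We lower both constants to 10:

\begin{theorem}\label{t:hyper}
  If the line graph of a hypergraph of rank at most 3 is 5-connected
  and has minimum degree at least 10, then it is Hamilton-connected.
\end{theorem}

All our proofs rely on the Skeletal Lemma of~\cite{KV}. The new
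ingredient in Theorem~\ref{t:main} is an algebraic property of
hypergraphs. It follows from the existence of the quasitrees found
in~\cite{KV}, it yields the same trails, and it can be transferred back
when a suitable vertex of degree 4 is split off. The reduction used for
Theorem~\ref{t:trail} is modelled on the extension technique introduced
by Lau~\cite{Lau} for packing Steiner trees.

The plan of the paper is the following. Section~\ref{sec:prelim} fixes
the terminology, and Section~\ref{sec:quasi} extracts from~\cite{KV}
the result on quasigraphs that we need. The algebraic property is
defined in Section~\ref{sec:full}, and its behaviour under splitting
off is studied in Section~\ref{sec:split}. Theorems~\ref{t:main},
\ref{t:trail} and~\ref{t:hyper} are proved in
Sections~\ref{sec:claw-free}, \ref{sec:trail} and~\ref{sec:hyper},
respectively. Section~\ref{sec:conclusion} discusses what remains open.

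Proofs of claims inside a longer proof are closed by the symbol
$\triangle$.


\section{Preliminaries}
\label{sec:prelim}

Our graphs are finite and loopless, with parallel edges allowed. In a
\emph{3-hypergraph}, every hyperedge has size 2 or 3, and hyperedges
may be repeated. Whenever an operation produces a loop or a hyperedge
of size less than 2, we discard it. The \emph{line graph} $L(H)$ of a
graph or hypergraph $H$ is the simple graph on $E(H)$ in which two
hyperedges are adjacent if they intersect. A single vertex counts as a
closed trail.

Let $H$ be a 3-hypergraph on a vertex set $V$. For $X\sub V$, let
$d_H(X)$ be the number of hyperedges meeting both $X$ and $V-X$. The
\emph{degree} of a vertex $v$ is $d_H(v)=d_H(\Setx v)$. We say that $X$
\emph{separates} a set $S$ if both $X$ and $V-X$ meet $S$. The set $S$
is \emph{$k$-edge-connected} in $H$ if $d_H(X)\geq k$ for every $X$
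separating $S$; for $S=V$, we call $H$ itself $k$-edge-connected. In a
graph, this means that any two vertices of $S$ are joined by $k$
edge-disjoint paths. A set \emph{crosses} a partition if it meets more
than one class. For $r\in V$, the hypergraph $H-r$ is obtained by
removing $r$ from $V$ and from every hyperedge. Note that a hyperedge
$\Setx{r,a,b}$ survives in $H-r$ as $\Setx{a,b}$.

Suppose that $G$ is a graph, $U\sub V(G)$, and the vertices outside $U$
are pairwise nonadjacent and have degree at most 3. Then $\hyp GU$
denotes the 3-hypergraph on $U$ whose hyperedges are the edges of $G$
with both ends in $U$ and the neighbourhoods of the vertices outside
$U$. Every 3-hypergraph $H$ arises in this way from the graph $\gr H$,
in which each hyperedge of size 3 is replaced by a new vertex joined to
its three elements.

\begin{observation}\label{obs:hyp}
  A subset of $U$ is $k$-edge-connected in $\hyp GU$ if and only if it
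  is $k$-edge-connected in $G$. No vertex has larger degree in
  $\hyp GU$ than in $G$.
\end{observation}
\begin{proof}
  For $X\sub U$, the number $d_{\hyp GU}(X)$ is the minimum of $d_G(Y)$
  over all $Y$ with $Y\cap U=X$. Indeed, a vertex outside $U$, placed
  on the side to which most of its edges lead, contributes 1 if $X$
  separates its neighbourhood, and 0 otherwise.
\end{proof}

To \emph{split off} two edges $vu$ and $vw$ at $v$ means to replace
them with an edge $uw$. We use the theorem of Mader~\cite{Mad} in the
following form (see~\cite{Fra}):

\begin{theorem}[Mader]\label{t:mader}
  Let $v$ be a vertex of a connected graph. Suppose that $v$ has degree
  2 or at least 4 and is incident with no bridge. Then some pair of
  edges can be split off at $v$ without changing the maximum number of
  edge-disjoint paths between any two vertices other than $v$.
\end{theorem}

Hamilton paths will be obtained by the usual argument going back to
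Harary and Nash-Williams~\cite{HNW}:

\begin{observation}\label{obs:insert}
  Let $f_1,v_1,f_2,\dots,v_{k-1},f_k$ be a sequence in which the $f_i$
  are distinct hyperedges of a hypergraph $H$ and
  $v_i\in f_i\cap f_{i+1}$. If each of the remaining hyperedges
  contains some $v_i$, then $L(H)$ has a Hamilton path from $f_1$ to
  $f_k$.
\end{observation}
\begin{proof}
  Insert each remaining hyperedge between $f_i$ and $f_{i+1}$, for one
  index $i$ such that it contains $v_i$.
\end{proof}


\section{Quasigraphs}
\label{sec:quasi}

We recall some notions from~\cite{KV}. A \emph{quasigraph} $\pi$ in a
3-hypergraph $H$ selects in each hyperedge $e$ a subset $\pi(e)$ of
size 0 or 2. It \emph{uses} $e$ if $\pi(e)\neq\emptyset$. The selected
pairs are the edges of a graph $\pi^*$ on $V=V(H)$. We call $\pi$
\emph{acyclic} if $\pi^*$ is a forest, and a \emph{quasitree} if
$\pi^*$ is a tree. If $H=\hyp GU$, then distinct edges of $\pi^*$
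correspond to edge-disjoint paths in $G$, so every trail in $\pi^*$
gives rise to a trail in $G$.

The quasigraph $\pi$ has \emph{tight complement} if for every partition
$\PP$ of $V$ with at least two classes, there is a hyperedge $e$ such
that $e$ crosses $\PP$ and $\pi(e)$ does not. This is equivalent to the
original definition by~\cite[Lemma~6]{KV}. The Skeletal Lemma has the
following consequence:

\begin{lemma}[Kaiser and Vr\'ana]\label{l:skeletal}
  For every connected 3-hypergraph $H$, there are an acyclic quasigraph
  $\sigma$ with tight complement and a partition $\PP$ of $V$ such
  that:
  \begin{enumerate}[\quad(i)]
  \item each class of $\PP$ induces a connected subgraph of $\sigma^*$,
  \item if $k(e)$ denotes the number of classes met by $e$, then
    \begin{equation*}
      \sum_e \bigl(k(e)-1\bigr)\leq\size\PP-1,
    \end{equation*}
    where $e$ ranges over the hyperedges such that $e$ crosses $\PP$
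    and $\sigma(e)$ does not.
  \end{enumerate}
\end{lemma}

Let us explain how this is read off from~\cite{KV}. For any acyclic
quasigraph $\pi$, \cite[Lemma~17]{KV} provides an acyclic quasigraph
$\sigma\succeq\pi$ such that either $\sigma\succ\pi$, or there is a
so-called $\sigma$-skeletal partition. By the definition of the order
$\preceq$, if $\pi$ has tight complement, then so does $\sigma$. The
quasigraph that uses no hyperedge has tight complement, as $H$ is
connected. Starting from it, we reach the second alternative in
finitely many steps. A $\sigma$-skeletal partition satisfies (i) by
definition, and (ii) expresses the acyclicity of the complement of
$\sigma/\PP$; see~\cite[Section~8]{KV}.

The next proposition is a variant of the count
in~\cite[Section~8]{KV}. The exact additive constant will matter in
Section~\ref{sec:trail}.

\begin{proposition}\label{p:count}
  Suppose that every partition $\PP$ of $V$ with at least two classes
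  satisfies
  \begin{equation}\label{eq:count}
    \sum_{X\in\PP}d_H(X)\geq 5\size\PP-7.
  \end{equation}
  Then $H$ contains a quasitree with tight complement.
\end{proposition}
\begin{proof}
  The partitions with two classes show that $H$ is connected. Take
  $\sigma$ and $\PP$ from Lemma~\ref{l:skeletal}, set $n=\size\PP$, and
  suppose that $\sigma^*$ is disconnected. By (i), we have $n\geq2$ and
  at most $n-2$ edges of the forest $\sigma^*$ cross $\PP$. Each of the
  corresponding hyperedges contributes at most 3 to the left hand side
  of~\eqref{eq:count}. Any other hyperedge $e$ crossing $\PP$
  contributes $k(e)\leq 2(k(e)-1)$. By (ii), the total is at most
  $3(n-2)+2(n-1)=5n-8$, a contradiction.
\end{proof}


\section{Full hypergraphs}
\label{sec:full}

For each vertex $v\in V$, we introduce two variables $v$ and $v'$, and
we compute in the commutative algebra
\begin{equation*}
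  \FF_2[v,v' : v\in V]\,\big/\,\bigl(v^2,(v')^2 : v\in V\bigr).
\end{equation*}
The squarefree monomials form a basis of this algebra. A monomial
\emph{occurs} in an element if its coefficient there is 1. Since the
square of any linear form is zero, so is any product of linearly
dependent linear forms.

We identify a set of vertices with the sum of the corresponding
unprimed variables; thus, the sum of two sets is their symmetric
difference. If $x$ is such a sum, then $x'$ is the corresponding sum of
primed variables. For a set $e$ of at most three vertices, let $W_e$ be
the vector space of its subsets of even size, and let $M_e$ be the
linear span of the elements
\begin{equation}\label{eq:gens}
  1,\quad x,\quad x',\quad x'y',\quad xy'+x'y \qquad (x,y\in W_e).
\end{equation}
If $\size e\leq1$, then $M_e=\FF_2$. If $e=\Setx{a,b}$, then $M_e$ has
the basis $1$, $a+b$, $a'+b'$. If $\size e=3$ and $x,y$ is a basis of
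$W_e$, then $M_e$ has the basis
\begin{equation}\label{eq:basis}
  1,\quad x,\quad y,\quad x',\quad y',\quad x'y',\quad xy'+x'y.
\end{equation}

By a product of subspaces we mean the span of the products of their
elements. Set
\begin{equation*}
  M(H)=\prod_{e\in E(H)}M_e \qquad\text{and}\qquad
  \mu_z=\prod_{v\in V-\Setx z}vv' \quad (z\in V).
\end{equation*}
The 3-hypergraph $H$ is \emph{full} if, for some $z\in V$, the monomial
$\mu_z$ occurs in an element of $M(H)$.

A graph is full precisely when it has two disjoint spanning trees, one
for each kind of variables. The next lemma therefore generalizes the
well-known fact that two such trees yield a connected spanning eulerian
subgraph~\cite{Jae}. Its proof passes to the lowest terms in a group
algebra, in the manner of Olson~\cite{Ols}.

\begin{lemma}\label{l:join}
  If $H$ is full and $T\sub V$ has even size, then $H$ contains a
  quasigraph $\pi$ such that $\pi^*$ is connected and $T$ is its set of
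  vertices of odd degree.
\end{lemma}
\begin{proof}
  For $Y\sub V$, set $\gamma(Y)=\prod_{v\in Y}(1+v')$. Since
  $(1+v')^2=1$, we have $\gamma(Y)\gamma(Z)=\gamma(Y+Z)$. Let $N_e$ be
  the span of the elements $\gamma(x)$ and $x\gamma(x)$, where
  $x\in W_e$. For $x,y\in W_e$, the space $N_e$ contains
  \begin{align*}
    \gamma(0) &= 1,\\
    x\gamma(x) &= x+\cdots,\\
    \gamma(0)+\gamma(x) &= x'+\cdots,\\
    \gamma(0)+\gamma(x)+\gamma(y)+\gamma(x+y) &= x'y'+\cdots,\\
    x\gamma(x)+y\gamma(y)+(x+y)\gamma(x+y) &= xy'+x'y+\cdots,
  \end{align*}
  where the dots stand for terms of higher degree.

  As $H$ is full, we can choose elements $m_e$ of the
  form~\eqref{eq:gens} such that some $\mu_z$ occurs in $\prod_e m_e$.
  This product is homogeneous, of the same degree as $\mu_z$. Let
  $n_e=m_e+\cdots$ be the corresponding elements of $N_e$, and let
  $Y=T+(V-\Setx z)$. The product $\gamma(Y)\prod_e n_e$ differs from
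  $\prod_e m_e$ only in terms of higher degree, so $\mu_z$ occurs in it
  too. Expanding each $n_e$, we find elements $x_e\in W_e$ and a set
  $B\sub E(H)$ such that $\mu_z$ occurs in
  \begin{equation*}
    \Bigl(\prod_{e\in B}x_e\Bigr)\cdot\gamma(Y+T_0),
    \qquad\text{where } T_0=\sum_{e\in E(H)}x_e.
  \end{equation*}

  Define $\pi(e)=x_e$, so that $T_0$ is the set of vertices of odd
  degree in $\pi^*$. The first factor above involves only unprimed
  variables and the second only primed ones. Hence the pairs $x_e$ with
  $e\in B$ are $\size V-1$ in number and linearly independent, which
  means that they form a spanning tree of $\pi^*$. Furthermore,
  $Y+T_0$ contains $V-\Setx z$, so $T_0$ and $T$ agree outside $z$.
  Both sets have even size, and therefore $T_0=T$.
\end{proof}

Our source of full hypergraphs is the following:

\begin{lemma}\label{l:tight}
  A 3-hypergraph containing a quasitree with tight complement is full.
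\end{lemma}
\begin{proof}
  Let $\pi$ be such a quasitree. We grow a forest $F$ on $V$, a set
  $E_0$ of hyperedges, and elements $m_e\in M_e$ for $e\in E_0$. At the
  start, $F$ has no edges and $E_0$ is empty. Write $\PP$ for the
  partition of $V$ into the components of $F$, and $\theta$ for the
  product of $y'$ over all edges $y$ of $F$. We maintain two
  properties:
  \begin{enumerate}[\quad(A1)]
  \item $\prod_{e\in E_0}m_e$ equals $\theta$ times the product of
    $\pi(e)$ over all $e\in E_0$ used by $\pi$,
  \item if $e\in E_0$ crosses $\PP$, then $e$ is not used by $\pi$ and
    $m_e=x'$ for some edge $x\sub e$ of $F$.
  \end{enumerate}

  Suppose that $F$ is disconnected. There is a hyperedge $e$ such that
  $e$ crosses $\PP$ and $\pi(e)$ does not. Choose a pair $y\sub e$
  crossing $\PP$.

  If $\pi$ does not use $e$, we set $m_e=y'$ in case $e\notin E_0$, and
  we replace $m_e=x'$ by $x'y'$ in case $e\in E_0$. The product of the
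  chosen elements is multiplied by $y'$.

  If $\pi$ uses $e$, then $e\notin E_0$ by (A2). The pair $x=\pi(e)$
  lies in a component of $F$, so it is a sum of edges of $F$, and
  $x'\theta=0$. We set $m_e=xy'+x'y$. By (A1), this has the same effect
  on the product as multiplication by $xy'$.

  In either case, we add $y$ to $F$ and $e$ to $E_0$, which preserves
  (A1). If $m_e$ now has degree 2, then $e$ lies in one component of
  the new forest, so (A2) is preserved as well.

  When $F$ has become a tree, define $m_e$ for each $e\notin E_0$ to be
  $\pi(e)$ if $\pi$ uses $e$, and 1 otherwise. Then
  \begin{equation*}
    \prod_{e\in E(H)}m_e=\prod_{x\in E(\pi^*)}x\cdot\prod_{y\in E(F)}y'.
  \end{equation*}
  For any $z\in V$, there is exactly one way to match the edges of a
  spanning tree to incident vertices other than $z$. Thus, $\mu_z$
  occurs in this product.
\end{proof}


\section{The Splitting Lemma}
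\label{sec:split}

In this section, we show that a vertex of degree 4 lying in at most one
hyperedge of size 3 can be eliminated. The argument rests on a local
computation.

For a variable $s$, let $\partial_s$ be the partial derivative with
respect to $s$. In characteristic 2, it is a well-defined derivation of
our algebra. The bases listed in Section~\ref{sec:full} show that every
$M_e$ is closed under all partial derivatives, and that
\begin{equation}\label{eq:delete}
  \partial_{s'}M_e=M_{e-\Setx s}
  \qquad\text{if $s\in e$ and $\size e\in\Setx{2,3}$.}
\end{equation}
For a vertex $v$, the operator $D_v=\partial_v\partial_{v'}$ extracts
the coefficient of $vv'$.

\begin{lemma}\label{l:local}
  For distinct vertices $v,a,b,c,p,q$, we have
  \begin{equation}\label{eq:local}
    M_{\Setx{a,b,c}}\,M_{\Setx{p,q}}\sub
    D_v\bigl(M_{\Setx{v,a,b}}\,M_{\Setx{v,c}}\,
    M_{\Setx{v,p}}\,M_{\Setx{v,q}}\bigr).
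  \end{equation}
\end{lemma}
\begin{proof}
  Denote the right hand side by $R$, and set
  \begin{gather*}
    x=a+b,\quad y=a+c,\quad w=p+q,\quad k=v+c,\quad \ell=v+q,\\
    \alpha=x'y',\quad \beta=xy'+x'y.
  \end{gather*}
  Since $v+a=y+k$, the space $M_{\Setx{v,a,b}}$ contains
  $\alpha_1=x'(y'+k')$ and $\beta_1=x(y'+k')+x'(y+k)$. Consequently,
  $M_{\Setx{v,a,b}}M_{\Setx{v,c}}$ contains
  \begin{equation}\label{eq:first}
    \alpha_1k'=\alpha k' \qquad\text{and}\qquad
    \beta_1k'+\alpha_1k=\beta k'+\alpha k,
  \end{equation}
  where the two terms $x'kk'$ have cancelled. Since $v+p=w+\ell$, the
  space $M_{\Setx{v,p}}M_{\Setx{v,q}}$ contains
  \begin{equation}\label{eq:second}
    (w+\ell)\ell=w\ell \qquad\text{and}\qquad
    (w+\ell)\ell'+(w'+\ell')\ell=w\ell'+w'\ell.
  \end{equation}
  We have $D_v(k\ell')=D_v(k'\ell)=1$ and $D_v(k\ell)=D_v(k'\ell')=0$.
  Applying $D_v$ to the four products of an element of~\eqref{eq:first}
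  with an element of~\eqref{eq:second}, we find that $R$ contains
  \begin{equation*}
    \alpha w,\quad \alpha w',\quad \beta w,\quad \beta w'+\alpha w,
  \end{equation*}
  and hence also $\beta w'$.

  By the product rule, $R$ is closed under partial derivatives. Every
  element of~\eqref{eq:basis} other than $\alpha$ and $\beta$ is
  obtained from $\beta$ by derivatives with respect to $b,c,b',c'$, and
  these variables do not appear in $w$ or $w'$. Thus, $R$ contains $mw$
  and $mw'$ for all $m\in M_{\Setx{a,b,c}}$. Finally, it contains
  $\partial_p(mw)=m$.
\end{proof}

\begin{lemma}[Splitting Lemma]\label{l:split}
  Let $v$ be a vertex of degree 4 in a 3-hypergraph $H$, contained in
  hyperedges $e_1,\dots,e_4$, of which $e_2,e_3,e_4$ have size 2. Let
  $H'$ be obtained by deleting $v$ and replacing these hyperedges with
  \begin{equation*}
    f=(e_1\cup e_2)-\Setx v \qquad\text{and}\qquad
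    g=(e_3\cup e_4)-\Setx v.
  \end{equation*}
  Let $r\neq v$ be a vertex such that neither $f$ nor $g$ equals
  $\Setx r$. If $H'-r$ is full, then so is $H-r$.
\end{lemma}
\begin{proof}
  We regard $a,b,c,p,q$ in~\eqref{eq:local} as distinct symbols that
  stand for vertices of $H$, with $e_1=\Setx{v,a,b}$,
  $e_2=\Setx{v,c}$, $e_3=\Setx{v,p}$ and $e_4=\Setx{v,q}$. Different
  symbols may stand for the same vertex. If $e_1$ has size 2, we write
  $e_1=\Setx{v,a}$ and let $b$ stand for $r$.

  For each symbol $s$ standing for $r$ in turn, apply $\partial_{s'}$
  to both sides of~\eqref{eq:local}. On each side, $s$ belongs to the
  index set of exactly one factor. This set has size at least 2: on the
  right it contains $v$, and on the left it contains a symbol not
  standing for $r$, by the assumption on $f$ and $g$.
  By~\eqref{eq:delete}, the effect is to remove $s$ from both sets.

  Next, substitute the actual vertices for the remaining symbols. This
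  is an algebra homomorphism that commutes with $D_v$ and maps each
  $M_e$ onto the space associated with the image of $e$. We obtain
  \begin{equation*}
    M_{f-\Setx r}\,M_{g-\Setx r}\sub
    D_v\Bigl(\prod_{i=1}^4M_{e_i-\Setx r}\Bigr).
  \end{equation*}
  No other hyperedge contains $v$, so $M(H'-r)\sub D_v(M(H-r))$. To
  finish, note that if a monomial $\mu$ occurs in $D_v(m)$, then
  $vv'\mu$ occurs in $m$.
\end{proof}

Let $K$ be a set of vertices of a 3-hypergraph $H$. A
\emph{$K$-cluster} is a component of the graph on $V-K$ formed by the
hyperedges of size 2 disjoint from $K$. A cluster is \emph{sparse} if
there is at most one pair $(v,e)$ such that $v$ is a vertex of the
cluster and $e$ is a hyperedge of size 3 containing $v$. Our main
result on full hypergraphs is the following:

\begin{theorem}\label{t:full}
  Let $H$ be a 4-edge-connected 3-hypergraph and $K$ a 5-edge-connected
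  set of at least two of its vertices. Suppose that all vertices
  outside $K$ have degree 4 and all $K$-clusters are sparse. Then $H-r$
  is full for every $r\in K$ of degree at most 6.
\end{theorem}
\begin{proof}
  We use induction on $\size{V-K}$. Suppose first that $V=K$, and let
  $\PP$ be a partition of $V-\Setx r$. When we pass from $H$ to $H-r$,
  the contribution of a hyperedge to the sum of $d(X)$ over $X\in\PP$
  changes only if it contains $r$, and then it drops by at most 1.
  Hence
  \begin{equation*}
    \sum_{X\in\PP}d_{H-r}(X)\geq 5\size\PP-6,
  \end{equation*}
  and $H-r$ is full by Proposition~\ref{p:count} and
  Lemma~\ref{l:tight}.

  Now let $v\in V-K$. The graph $\gr H$ is connected and bridgeless.
  Split off at $v$ the pair of edges given by Theorem~\ref{t:mader},
  then split off the remaining pair, and delete $v$. The second
  splitting does not affect the connectivity between other vertices
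  either. Since $v$ lies in at most one hyperedge of size 3, the
  hyperedges at $v$ can be numbered so that the resulting graph
  corresponds to the hypergraph $H'$ of Lemma~\ref{l:split}.

  By Observation~\ref{obs:hyp}, $H'$ is 4-edge-connected and $K$ is
  5-edge-connected in $H'$. No degree has increased, so the vertices
  outside $K$ still have degree 4. Moreover, neither $f$ nor $g$ equals
  $\Setx r$, for otherwise $d_{H'}(r)\leq4$.

  We check that the $K$-clusters of $H'$ are sparse. If $\size{e_1}=3$
  and $\size f=2$, then the degree of a vertex of $f$ has dropped, so
  $f$ meets $K$. Any new hyperedge of size 2 disjoint from $K$ thus
  replaces a path through $v$ in a cluster of $H$. It follows that each
  cluster of $H'$ is contained in a cluster of $H$. The only vertex
  that can become incident with a new hyperedge of size 3 is the end
  $c$ of $e_2$ other than $v$, and this happens only if
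  $\size{e_1}=3$. If $c\notin K$, then $c$ and $v$ belong to the same
  cluster of $H$, and the pair $(c,f)$ merely takes the place of
  $(v,e_1)$.

  By induction, $H'-r$ is full, and the Splitting Lemma completes the
  proof.
\end{proof}


\section{Hamilton paths in line graphs and claw-free graphs}
\label{sec:claw-free}

For line graphs, Theorem~\ref{t:full} leads to a condition on the
preimage. It is less restrictive than the one in Theorem~\ref{t:main}
in that it permits, for instance, a vertex of degree 3 whose three
neighbours have degree 4.

\begin{proposition}\label{p:line}
  Let $G$ be a graph of maximum degree at least 5 such that $L(G)$ is
  5-connected. Suppose that each component of the subgraph induced by
  the vertices of degree 4 is joined by at most one edge to the
  vertices of degree 3. Then $L(G)$ is 1-Hamilton-connected.
\end{proposition}
\begin{proof}
  We may assume that $G$ has no isolated vertices. Let $U$ and $K_0$ be
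  the sets of its vertices of degree at least 4 and at least 5,
  respectively. Since $L(G)$ is 5-connected,
  \begin{equation}\label{eq:essential}
    d_G(Y)\geq5 \quad\text{whenever both $Y$ and $V(G)-Y$ span an edge.}
  \end{equation}
  A set $Y$ containing a vertex of degree larger than $d_G(Y)$ spans an
  edge. Therefore, $U$ is 4-edge-connected and $K_0$ is
  5-edge-connected. For the same reason,
  \begin{equation}\label{eq:small}
    \text{if $Y\cap K_0=\emptyset$ and $d_G(Y)\leq4$, then $Y$ spans no
      edge.}
  \end{equation}
  Every edge of $G$ is adjacent to at least five others. Thus, every
  edge has an end in $U$. Moreover, if a vertex $y\notin U$ is adjacent
  to a vertex $v$ of degree 4, then $y$ has degree 3 and is joined to
  $v$ by a single edge.

  Let $e_0,e_1,e_2$ be distinct edges of $G$. We are looking for a
  Hamilton path from $e_1$ to $e_2$ in $L(G-e_0)$. For
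  $X\sub V(G)-K_0$, define
  \begin{equation*}
    \varphi(X)=d_G(X)+2\cdot
    \size{\Setx{i : \text{$e_i$ has no end in $X$}}}.
  \end{equation*}
  Call $X$ \emph{admissible} if $\varphi(X)\leq6$ and
  $\varphi(Y)\geq\min\Setx{5,\varphi(X)}$ whenever
  $X\sub Y\sub V(G)-K_0$.

  \setcounter{claim}{0}
  \begin{claim}\label{cl:adm}
    If $X$ is admissible, then any two vertices of $U-X$, possibly
    equal, are the ends of a trail in $G-X-\Setx{e_0,e_1,e_2}$ that
    visits all of $U-X$.
  \end{claim}
  \begin{claimproof}
    Subdivide $e_0$, $e_1$ and $e_2$, and identify the three new
    vertices and all the vertices of $X$ to a single vertex $r$. Its
    degree is $\varphi(X)$. If $\varphi(X)<5$, add $5-\varphi(X)$ edges
    from $r$ to a vertex of $K_0$. Call the resulting graph $G^+$, and
    set
    \begin{equation*}
      U^+=(U-X)\cup\Setx r,\qquad K=K_0\cup\Setx r,\qquad
      H=\hyp{G^+}{U^+}.
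    \end{equation*}

    In $G^+$, the set $U-X$ remains 4-edge-connected and $K_0$ remains
    5-edge-connected. A cut with $r$ on one side and all of $K_0$ on
    the other consists of the added edges and $\varphi(Y)$ further
    edges, for some $Y$ with $X\sub Y\sub V(G)-K_0$. Since $X$ is
    admissible, its size is at least 5. By Observation~\ref{obs:hyp},
    $H$ is 4-edge-connected, $K$ is 5-edge-connected in $H$, all
    vertices outside $K$ have degree 4, and $d_H(r)\leq6$.

    No vertex of $G$ outside $U$ has exactly two neighbours, both of
    degree 4, by the remark following~\eqref{eq:small}. Hence every
    hyperedge of size 2 disjoint from $K$ is an edge of $G$. Each
    incidence of a vertex outside $K$ with a hyperedge of size 3 comes
    from an edge of $G$ joining it to a vertex of degree 3. The
    assumption on $G$ thus implies that the $K$-clusters are sparse.

    By Theorem~\ref{t:full}, $H-r$ is full. Apply Lemma~\ref{l:join},
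    with $T$ consisting of the two given vertices if they are distinct,
    and $T=\emptyset$ otherwise. An Euler trail of $\pi^*$ yields the
    required trail in $G^+-r=G-X-\Setx{e_0,e_1,e_2}$.
  \end{claimproof}

  \medskip\textbf{Case 1:} \emph{No vertex of degree 4 is incident with
    all of $e_0,e_1,e_2$.}\smallskip

  We show that some admissible set $X$ is disjoint from $U$. If all
  values of $\varphi$ are at least 5, take $X=\emptyset$. Otherwise,
  let $X$ minimize $\varphi$. Then $X$ is admissible, and
  by~\eqref{eq:small} the degrees of its vertices add up to
  $d_G(X)\leq\varphi(X)\leq4$. If $X$ contained a vertex $v$ of degree
  4, then $X$ would equal $\Setx v$ and all three edges $e_i$ would be
  incident with $v$, which is excluded.

  For $i=1,2$, choose an end $u_i\in U$ of $e_i$. Take the trail from
  $u_1$ to $u_2$ given by Claim~\ref{cl:adm}, and put $e_1$ before it
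  and $e_2$ after it. Since every edge has an end in $U$,
  Observation~\ref{obs:insert} applies to $G-e_0$.

  \medskip\textbf{Case 2:} \emph{A vertex $v$ of degree 4 is incident
    with $e_0,e_1,e_2$.}\smallskip

  Let $e_3$ be the fourth edge at $v$, and write $e_i=vw_i$. At most
  one of these edges leaves $U$, so by the symmetry between $e_1$ and
  $e_2$ we may assume that $w_2\in U$.

  If $w_3\in U$, let $X=\Setx v$. This set has $\varphi(X)=4$ and is
  admissible by~\eqref{eq:small}. We take the edges $e_1,e_3$, then a
  trail from $w_3$ to $w_2$ given by Claim~\ref{cl:adm}, and finally
  $e_2$.

  If $w_3\notin U$, then $w_3$ has degree 3 and there is an edge
  $e_4=w_3w_4$ with $w_4\in U-\Setx v$. The set $X=\Setx{v,w_3}$ has
  $\varphi(X)=5$ and is admissible by~\eqref{eq:small}. We take the
  edges $e_1,e_3,e_4$, then a trail from $w_4$ to $w_2$ given by
  Claim~\ref{cl:adm}, and finally $e_2$.

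  In both situations, every edge of $G-e_0$ missing from the sequence
  has an end in $U-\Setx v$, and Observation~\ref{obs:insert} applies
  again.
\end{proof}

To pass to claw-free graphs, we use the closure constructed by
Ryj\'a\v{c}ek and Vr\'ana~\cite{RV}:

\begin{theorem}[Ryj\'a\v{c}ek and Vr\'ana]\label{t:closure}
  Every claw-free graph $\Gamma$ is a spanning subgraph of a graph
  $\overline\Gamma$ such that $\overline\Gamma$ is the line graph of a
  multigraph, and $\overline\Gamma$ is 1-Hamilton-connected if and only
  if $\Gamma$ is.
\end{theorem}

We are ready to prove Theorem~\ref{t:main}, which we restate for
convenience.

\begin{thm}
  Let $\Gamma$ be a 5-connected claw-free graph in which every path
  between two distinct vertices of degree 5 contains a vertex of degree
  at least 7. Then $\Gamma$ is 1-Hamilton-connected.
\end{thm}
\begin{proof}
  The graph $\overline\Gamma$ of Theorem~\ref{t:closure} is
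  5-connected, and we claim that it inherits the condition on paths.
  Suppose that $P$ is a path in $\overline\Gamma$ whose ends are
  distinct and have degree 5, and all of whose vertices have degree at
  most 6. Let $Q$ be the longest initial segment of $P$ contained in
  $\Gamma$. As $\Gamma$ has minimum degree at least 5, the first vertex
  of $P$ is incident with no new edge, so $Q$ has at least one edge.
  The last vertex of $Q$ is either the end of $P$ or incident with a
  new edge. In both cases it has degree 5 in $\Gamma$, and $Q$ violates
  the assumption.

  We may thus assume that $\Gamma=L(G)$. An edge of $G$ joining
  vertices of degrees 3 and 4 has degree 5 in $\Gamma$, while an edge
  joining two vertices of degree 4 has degree at most 6. Hence each
  component of the subgraph induced by the vertices of degree 4 is
  joined by at most one edge to the vertices of degree 3. If $G$ has a
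  vertex of degree at least 5, we are done by Proposition~\ref{p:line}.

  Otherwise, all degrees in $\Gamma$ are at most 6, and so at most one
  vertex of $\Gamma$ has degree 5. The corresponding edge of $G$ would
  have an end of degree 3 or be parallel to another edge, and either
  possibility produces a second vertex of degree 5. Thus, $\Gamma$ is
  6-regular. It is 1-Hamilton-connected by the strengthening of
  Theorem~\ref{t:kv} proved in~\cite{KRV} and quoted in
  Section~\ref{sec:intro}.
\end{proof}

Corollary~\ref{cor:sum} follows at once, since under its assumption
every neighbour of a vertex of degree 5 has degree at least 7.


\section{Closed trails through prescribed vertices}
\label{sec:trail}

We now turn to Theorem~\ref{t:trail}. Following the idea of
Lau~\cite{Lau}, we prove a stronger statement in which the behaviour of
the trail at one vertex is prescribed. This allows us to glue trails
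along edge-cuts of size 5.

A \emph{transition} of a closed trail at a vertex $r$ is the unordered
pair of edges by which the trail enters and leaves $r$ during one
visit.

\begin{proposition}\label{p:rooted}
  Let $S$ be a 5-edge-connected set of at least two vertices of a graph
  $G$. Let $r\in S$, and let $\TT$ be a nonempty set of disjoint pairs
  of edges at $r$. Suppose that one of the following holds:
  \begin{enumerate}[\quad(a)]
  \item $d_G(r)=5$,
  \item $d_G(r)=6$, and $\TT$ consists of one pair of edges, both with
    all their ends in $S$.
  \end{enumerate}
  Then $G$ has a closed trail that visits all of $S$ and whose set of
  transitions at $r$ is $\TT$.
\end{proposition}
\begin{proof}
  Consider a counterexample with $\size{V(G)}+\size{E(G)}$ minimum.
  Clearly, $G$ is connected.

  \setcounter{claim}{0}
  \begin{claim}\label{cl:cuts}
    If $X$ separates $S$ and $d_G(X)=5$, then $X$ or its complement
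    consists of a single vertex.
  \end{claim}
  \begin{claimproof}
    Suppose not, and assume that $r\notin X$. Let $G_1$ be obtained
    from $G$ by identifying the vertices of $X$ to a vertex $x$, and
    $G_2$ by identifying the vertices outside $X$ to a vertex $r_2$.
    Both graphs are smaller than $G$, and the sets
    $S_1=(S-X)\cup\Setx x$ and $S_2=(S\cap X)\cup\Setx{r_2}$ are
    5-edge-connected in them.

    By minimality, $G_1$ has a closed trail through $S_1$ with
    transitions $\TT$ at $r$. It visits $x$ once or twice. Cutting it
    at these visits, we obtain one or two trails, each of which begins
    and ends with an edge leaving $X$. The first and the last edge of
    each of these trails form a pair of edges at $r_2$ in $G_2$. By
    minimality again, $G_2$ has a closed trail through $S_2$ whose
    transitions at $r_2$ are exactly these pairs. Replace each of its
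    passages through $r_2$ by the corresponding trail from $G_1$,
    traversed in the appropriate direction. The result is a closed
    trail in $G$ with the required properties, a contradiction.
  \end{claimproof}

  \begin{claim}\label{cl:outside}
    Every vertex outside $S$ has degree 3 and three distinct
    neighbours, all of which belong to $S$.
  \end{claim}
  \begin{claimproof}
    Call an edge $e$ \emph{removable} if $S$ is 5-edge-connected in
    $G-e$. No edge $e$ with an end outside $S$ is removable, for
    $G-e$ would be a smaller counterexample. (If a removable edge of
    this kind is incident with $r$, then we are in case (b), the edge
    does not belong to the prescribed pair, and $G-e$ falls under case
    (a).)

    An edge with an end outside $S$ therefore lies in a cut of size 5
    separating $S$. By Claim~\ref{cl:cuts}, its other end is in $S$.
    Such an edge is not a bridge, as bridges are removable.

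    Let $y\notin S$. If $d_G(y)\neq3$, split off a pair of edges at $y$
    using Theorem~\ref{t:mader}. The set $S$ remains 5-edge-connected.
    In particular, no loop arises at $r$, since its deletion would
    leave $r$ with degree at most 4. The edges at $r$ thus correspond
    to the original ones, and the new graph satisfies the assumptions.
    By minimality, it has the required closed trail, which yields one
    in $G$. Hence $d_G(y)=3$. Finally, if two edges at $y$ were
    parallel, then either of them would be removable.
  \end{claimproof}

  Let $H=\hyp GS$, $d=d_G(r)$ and $t=\size\TT$. In both (a) and (b), we
  have $d+t\leq7$. By Claim~\ref{cl:outside}, the edges at $r$
  correspond to $d$ distinct hyperedges of $H$. We construct a
  3-hypergraph $H_0$ by replacing $r$ with new vertices
  $s_1,\dots,s_t$. In the two hyperedges corresponding to the $i$-th
  pair of $\TT$, the vertex $s_i$ takes the place of $r$. From the
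  other hyperedges, $r$ is simply removed.

  \begin{claim}\label{cl:full}
    The hypergraph $H_0$ is full.
  \end{claim}
  \begin{claimproof}
    Let $\PP$ be a partition of $V(H_0)$ with $p$ classes meeting $S$
    and $q\leq t$ other classes. The intersections of the former with
    $S$, together with $\Setx r$, form a partition $\PP^*$ of $S$. As
    $H$ is 5-edge-connected,
    \begin{equation*}
      \sum_{X\in\PP^*}d_H(X)\geq5p+d.
    \end{equation*}
    We compare this sum with the one for $\PP$ in $H_0$. A hyperedge
    avoiding $r$ contributes equally to both. So does a hyperedge in
    which $r$ was replaced by a vertex from one of the $q$ classes
    disjoint from $S$, and there are at least $2q$ of those. Consider
    any other hyperedge $e$ containing $r$. If $e-\Setx r$ lies in one
    class, then its contribution drops from 2 to at least 0; otherwise,
    it drops from 3 to at least 2. Therefore,
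    \begin{equation*}
      \sum_{X\in\PP}d_{H_0}(X)\geq 5p+d-2(d-2q)
      =5\size\PP-d-q\geq5\size\PP-7.
    \end{equation*}
    The claim follows from Proposition~\ref{p:count} and
    Lemma~\ref{l:tight}.
  \end{claimproof}

  By Lemma~\ref{l:join}, $H_0$ contains a quasigraph $\pi$ such that
  $\pi^*$ is connected and all its degrees are even. Each $s_i$ lies in
  just two hyperedges, so its degree in $\pi^*$ is exactly 2. An Euler
  tour of $\pi^*$ thus gives a closed trail in $G$ that visits all of
  $S$ and has transitions $\TT$ at $r$. This contradicts the choice of
  $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trail}]
  We may assume that $S$ is nonempty. Join a new vertex $r$ to a vertex
  $s\in S$ by five parallel edges, and apply Proposition~\ref{p:rooted}
  to $S\cup\Setx r$ with one prescribed pair. It remains to omit the
  detour from $s$ to $r$ and back.
\end{proof}


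\section{Line graphs of hypergraphs}
\label{sec:hyper}

In this section, hyperedges may have size 1, 2 or 3. The
\emph{incidence graph} of a hypergraph is the bipartite graph in which
each hyperedge is joined to its vertices. We derive
Theorem~\ref{t:hyper} along the lines of~\cite{KV3}, with
Proposition~\ref{p:rooted} replacing the theorem of~\cite{DMP}.

\begin{thm}
  If the line graph of a hypergraph of rank at most 3 is 5-connected
  and has minimum degree at least 10, then it is Hamilton-connected.
\end{thm}
\begin{proof}
  Let $H$ be the hypergraph, $G$ its incidence graph, and $S$ the set
  of vertices of $H$ contained in at least five hyperedges. A hyperedge
  disjoint from $S$ would intersect at most nine others, so every
  hyperedge meets $S$.

  The set $S$ is 5-edge-connected in $G$. Indeed, suppose that a cut of
  at most four edges separates $u,v\in S$, and let $F$ be the set of
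  hyperedges incident with these edges in $G$. Then $\size F\leq4$, and
  each hyperedge outside $F$ lies on the same side of the cut as all of
  its vertices. Since both $u$ and $v$ belong to hyperedges outside
  $F$, the graph $L(H)-F$ is disconnected, a contradiction.

  Let $e_1,e_2$ be distinct hyperedges, and choose $u_i\in e_i\cap S$.
  Among the sets $X\sub V(G)-S$ containing $e_1$ and $e_2$, take one
  with $\lambda=d_G(X)$ minimum. The set $\Setx{e_1,e_2}$ shows that
  $\lambda\leq6$. Identify the vertices of $X$ to a vertex $r$, and if
  $\lambda<5$, add $5-\lambda$ new edges from $r$ to $u_1$. Now $r$ has
  degree 5 or 6, and $S\cup\Setx r$ is 5-edge-connected.

  Apply Proposition~\ref{p:rooted}, prescribing the single pair formed
  by the edges that come from $e_1u_1$ and $e_2u_2$. We obtain a trail
  in $G$ from $e_1$ to $e_2$ which visits all of $S$ and has no
  internal vertex in $X$. It visits no hyperedge twice, because
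  hyperedges have degree at most 3 in $G$. By
  Observation~\ref{obs:insert}, $L(H)$ has a Hamilton path from $e_1$
  to $e_2$.
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

Whether every 5-connected line graph is hamiltonian remains open. Our
argument stops at vertices of degree 4 that lie in two or more
hyperedges of size 3, and the assumption of Theorem~\ref{t:main} serves
to prevent such vertices from appearing during the splitting. With two
hyperedges of size 3, one in each of the pairs that are split off, the
elements~\eqref{eq:first} for the two pairs yield only the sum of two
of the products that we would need separately. With four hyperedges
$\Setx{v,a_i,b_i}$, one might hope to replace $v$ by the four edges
$a_ib_i$. The analogue of Lemma~\ref{l:local} is false for this
replacement: the edges give a product of degree 4 in the unprimed
variables, whereas a coefficient of $vv'$ has degree at most 3 in them.

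The natural next question is whether Theorem~\ref{t:trail} holds for
4-edge-connected sets. A positive answer would be best possible. It
would show that all 4-connected line graphs of minimum degree at least
5, and hence all 5-connected line graphs, are hamiltonian. It would
also give the hamiltonicity of 7-connected line graphs of hypergraphs
of rank 3.


\begin{thebibliography}{99}

\bibitem{BRV} H. J. Broersma, Z. Ryj\'a\v{c}ek and P. Vr\'ana, How many
  conjectures can you stand? A survey, \emph{Graphs Combin.} 28 (2012),
  57--75.

\bibitem{DMP} M. DeVos, J. McDonald and I. Pivotto, Packing Steiner
  trees, \emph{J. Combin. Theory Ser. B} 119 (2016), 178--213.

\bibitem{Fra} A. Frank, On a theorem of Mader, \emph{Discrete Math.}
  101 (1992), 49--57.

\bibitem{GLS} X. Gu, H.-J. Lai and S. Song, On hamiltonian line graphs
  of hypergraphs, \emph{J. Graph Theory} 100 (2022), 489--503.

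\bibitem{HNW} F. Harary and C. St. J. A. Nash-Williams, On eulerian and
  hamiltonian graphs and line graphs, \emph{Canad. Math. Bull.} 8
  (1965), 701--709.

\bibitem{Jae} F. Jaeger, A note on sub-Eulerian graphs, \emph{J. Graph
    Theory} 3 (1979), 91--93.

\bibitem{KRV} T. Kaiser, Z. Ryj\'a\v{c}ek and P. Vr\'ana, On
  1-Hamilton-connected claw-free graphs, \emph{Discrete Math.} 321
  (2014), 1--11.

\bibitem{KV} T. Kaiser and P. Vr\'ana, Hamilton cycles in 5-connected
  line graphs, \emph{European J. Combin.} 33 (2012), 924--947;
  arXiv:1009.3754.

\bibitem{KV9} T. Kaiser and P. Vr\'ana, The hamiltonicity of
  essentially 9-connected line graphs, arXiv:2001.00042.

\bibitem{KV3} T. Kaiser and P. Vr\'ana, Hamilton cycles in line graphs
  of 3-hypergraphs, arXiv:2201.13115.

\bibitem{Lau} L. C. Lau, An approximate max-Steiner-tree-packing
  min-Steiner-cut theorem, \emph{Combinatorica} 27 (2007), 71--90.

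\bibitem{LORV} B. Li, K. Ozeki, Z. Ryj\'a\v{c}ek and P. Vr\'ana,
  Thomassen's conjecture for line graphs of 3-hypergraphs,
  \emph{Discrete Math.} 343 (2020), 111838.

\bibitem{Mad} W. Mader, A reduction method for edge-connectivity in
  graphs, \emph{Ann. Discrete Math.} 3 (1978), 145--164.

\bibitem{MS} M. M. Matthews and D. P. Sumner, Hamiltonian results in
  $K_{1,3}$-free graphs, \emph{J. Graph Theory} 8 (1984), 139--146.

\bibitem{Ols} J. E. Olson, A combinatorial problem on finite Abelian
  groups, I, \emph{J. Number Theory} 1 (1969), 8--10.

\bibitem{OZ} K. Ozeki and L. Zhang, A sharp minimum degree condition
  for Hamiltonicity in line graphs of 3-hypergraphs, arXiv:2611.22507.

\bibitem{Ryj} Z. Ryj\'a\v{c}ek, On a closure concept in claw-free
  graphs, \emph{J. Combin. Theory Ser. B} 70 (1997), 217--224.

\bibitem{RV} Z. Ryj\'a\v{c}ek and P. Vr\'ana, A closure for
  1-Hamilton-connectedness in claw-free graphs, \emph{J. Graph Theory}
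  75 (2014), 358--376.

\bibitem{Tho} C. Thomassen, Reflections on graph theory, \emph{J. Graph
    Theory} 10 (1986), 309--324.

\bibitem{Zha} S. Zhan, On hamiltonian line graphs and connectivity,
  \emph{Discrete Math.} 89 (1991), 89--95.

\end{thebibliography}

\end{document}
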